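\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Capa}{\mathscr{C}}
\newcommand{\Clin}{\mathscr{C}_{\mathrm{lin}}}
\newcommand{\Hh}{\mathsf{H}}

\title{The Capacity of Multi-Message PIR with Colluding or Coded Servers: Exact and Second-Order Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the private retrieval of $P$ out of $K$ files in two models. In the first, the files are replicated and the servers collude according to an arbitrary pattern. In the second, the files are MDS coded and the servers do not collude. Each model has an effective number of servers $S>1$.

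We prove that in both models the capacity equals $(1-1/S)/(1-S^{-K/P})$ whenever $P$ divides $K$. With collusion or coding, the capacity was previously known only for $P=1$ and for $P\geq K/2$.

For arbitrary $K$ and $P$, we prove that the capacity of linear schemes equals $(1-1/S)/(1-(1+\varepsilon)S^{-K/P})$, where $\varepsilon$ tends to zero polynomially in $K/P$, uniformly in $P$. This determines the second-order term of the linear capacity. Even for replicated, non-colluding servers, that term was known only up to a constant factor.
\end{abstract}

\section{Introduction}

Private information retrieval (PIR), which goes back to Chor et al.~\cite{CGKS}, asks for a way to fetch a file from several servers without telling any of them which file is wanted. For long files the download dominates the cost. The natural figure of merit is then the \emph{rate}, the number of desired symbols per downloaded symbol, whose supremum is the \emph{capacity}. Sun and Jafar~\cite{SJ17} showed that for $K$ files replicated on $N$ servers the capacity is $(1-1/N)/(1-N^{-K})$. The same formula holds in several harder models once $N$ is replaced by an effective number of servers $S$:
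\begin{itemize}
\item If any $T$ servers may collude, then $S=N/T$~\cite{SJ18}.
\item For an arbitrary family of colluding sets, $S$ is the fractional covering number of the family~\cite{YLK}.
\item If each file is stored with an $[N,K_c]$ MDS code and there is no collusion, then $S=N/K_c$~\cite{BUc}.
\end{itemize}

Much less is known when the user wants $P$ files at once. This \emph{multi-message} problem was formulated by Banawan and Ulukus~\cite{BUm} for replicated, non-colluding servers, where $S=N$. To describe the known results, put
\begin{align}\label{eq:R}
R(w)\triangleq\frac{1-1/S}{1-w\,S^{-K/P}},\qquad
\Lambda\triangleq S^{s/P}\left(1-\frac{s}{P}\Big(1-\frac1S\Big)\right),
\end{align}
where $s$ is the remainder of $K$ modulo $P$. Banawan and Ulukus proved that the capacity is at most $R(\Lambda)$, and that this bound is attained when $P\geq K/2$ and when $P\mid K$. In the latter case $\Lambda=1$. Better schemes for some of the remaining parameters appear in~\cite{WHS22,WHS25,HWS25}, but $R(\Lambda)$ has remained the best upper bound; see~\cite{IH26} for a recent account. As $K/P$ grows, the capacity approaches $1-1/S$, and the coefficient $w$ governs the second-order term. For $s=P/2$, for instance, $\Lambda=(\sqrt S+1/\sqrt S)/2$, no matter how large $K$ is.

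Zhang and Ge~\cite{ZG} gave multi-message schemes for coded and colluding servers. Recently, Sun and Zhang~\cite{SZ} treated the regime $P\geq K/2$, obtaining the capacity for replicated storage with $T$ colluding servers and for MDS-coded storage without collusion, also in the presence of faulty servers. To our knowledge, no exact capacity is known for $2\leq P<K/2$ once collusion or coding is present.

Our contributions are the following. They hold for replicated storage under every collusion pattern, and for MDS-coded storage without collusion.
\begin{itemize}
\item For \textbf{arbitrary schemes}, we show that the capacity lies between $R(1)$ and $R(\Lambda)$. This settles the problem whenever $P\mid K$.
\item For \textbf{linear schemes}, and all $K$ and $P$, we show that the capacity is $R(1+\varepsilon)$ with $0\leq\varepsilon\leq A(P/K)^{c}$, where $A$ and $c>0$ depend only on $S$. Thus the second-order coefficient is $1$, and not $\Lambda$. This is new already in the model of~\cite{BUm}.
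\end{itemize}
When $P\nmid K$, we do not determine $\varepsilon$ exactly, and our new converse does not cover nonlinear schemes. Table~\ref{tab:summary} summarizes the results.

\begin{table}[h]
\centering
\caption{Results on multi-message PIR for $2\leq P<K/2$}
\label{tab:summary}
\begin{tabular}{@{}ccc@{}}
\toprule
\textbf{Model} & \textbf{Capacity for $P\mid K$} & \textbf{Linear capacity for all $K,P$}\\
\midrule
Replicated, no collusion & $R(1)$~\cite{BUm} & $R\big(1+O((P/K)^c)\big)$ (Theorem~\ref{thm:linear})\\
Replicated, any collusion pattern & $R(1)$ (Theorem~\ref{thm:general}) & $R\big(1+O((P/K)^c)\big)$ (Theorem~\ref{thm:linear})\\
MDS coded, no collusion & $R(1)$ (Theorem~\ref{thm:general}) & $R\big(1+O((P/K)^c)\big)$ (Theorem~\ref{thm:linear})\\
\bottomrule
\end{tabular}
\end{table}

Our approach has parallels in the work of Kong, Meel, Maranzatto, Tamo and Ulukus~\cite{KMMTU} on single-file PIR over graphs and multigraphs. Their scheme for the complete graph, which refines one of Sadeh, Gu and Tamo~\cite{SGT}, downloads a sum for every subset of a server's files. It decodes because, when two elements are deleted from a set in both possible orders, every unwanted term appears twice and cancels. Their multigraph converse fixes all files outside a chosen group and runs the Sun--Jafar recursion on what remains.

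In our converse, we fix files in all the ways indexed by a cube of subsets, and a similar pairwise cancellation turns the remaining answer spaces into a chain complex. The homology of this complex measures how far a scheme is from being made of subset sums. Our main lemma bounds the homology by the slack in the recursion, and a Fourier argument then yields the second-order term.

Our schemes are also built from subset sums. They combine the recurrence of~\cite{BUm} with the interference coding of~\cite{SJ18,BUc}, and they handle general collusion patterns through the linear program of~\cite{YLK}.

The paper is organized as follows. Section~\ref{sec:prelim} defines the models and reduces the converse problem to a sequence of numbers. Section~\ref{sec:general} proves the bounds for arbitrary schemes. Section~\ref{sec:linear} treats the linear capacity, and Section~\ref{sec:conclusion} lists open problems.

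\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $B^c=[K]\setminus B$ for $B\subseteq[K]$. A set used as a subscript denotes the corresponding tuple, as in $W_B=(W_k)_{k\in B}$. Entropies are measured in $q$-ary units.

\subsection{Problem Setting}

There are $N$ servers and $K$ independent files $W_1,\dots,W_K$, each uniform on $\F_q^L$. We consider two models, each with a family $\cU$ of colluding sets and a rational number $S>1$.

\textbf{Model R (replicated):} Every server stores all files. The family $\cU\subseteq 2^{[N]}$ is closed under taking subsets, contains all singletons, and does not contain $[N]$. We set
\begin{align}\label{eq:LP}
S=\max\Big\{\sum_{n\in[N]}z_n:\ z_n\geq0,\ \sum_{n\in U}z_n\leq1\text{ for all }U\in\cU\Big\}.
\end{align}
If $\cU$ consists of all sets of size at most $T$, then $S=N/T$.

\textbf{Model C (coded):} Let $g_1,\dots,g_N$ be the columns of a generator matrix of an $[N,K_c]$ MDS code over $\F_q$, where $K_c<N$. Each file is an $\ell\times K_c$ matrix, so that $L=\ell K_c$, and server $n$ stores $W_kg_n$ for all $k\in[K]$. The family $\cU$ consists of the singletons, and $S=N/K_c$.

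The user wants $W_D$ for a set $D\subseteq[K]$ of size $P$, where $1\leq P\leq K$. It generates queries $\cQ=(Q_1,\dots,Q_N)$ independently of the files. Server $n$ returns an answer $A_n$ that is a function of $Q_n$ and its stored data. A scheme must meet two requirements.

\textbf{Reliability:} For every $D$, we have $H(W_D|A_{[N]},\cQ)=0$.

\textbf{Privacy:} For every $U\in\cU$, the distribution of $Q_U$ does not depend on $D$.

The rate of a scheme is $PL/\sum_nH(A_n|Q_n)$. The denominator is at most the expected number of downloaded symbols, and our schemes have answers of fixed length. Hence all our results also hold when the rate is defined through the expected download.

A scheme is \emph{linear} if, for every value of $Q_n$, the answer $A_n$ is a list of $\F_q$-linear forms in the stored data. The length of the list may depend on the query. We write $\Capa$ for the supremum of the rates over all $L$ and all schemes, and $\Clin$ for the supremum over linear schemes.

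\subsection{Reduction to an Entropy Profile}

The first three statements below follow the standard converse arguments of~\cite{SJ17,BUm,YLK}. Their proofs are in Appendix~\ref{app:reduction}.

\begin{lemma}\label{lem:cover}
There are an integer $M\geq1$ and sets $U_1,\dots,U_a\in\cU$, not necessarily distinct, such that every server lies in exactly $M$ of them. In Model R we can take $a=MS$. In Model C we take $M=1$ and $U_j=\{j\}$.
\end{lemma}

\begin{lemma}\label{lem:sym}
Every scheme can be turned into one of the same rate in which, for $U\in\cU$ and $B\subseteq[K]$, the entropy $H(A_U|W_{B^c},\cQ)$ depends only on $U$ and $|B|$. In particular, it does not depend on $D$. Linearity is preserved.
\end{lemma}

In all converse proofs we assume that the scheme has this property. For $|B|=k$, define
\begin{align}\label{eq:h}
h(k)\triangleq\frac1{MS}\sum_{j=1}^aH(A_{U_j}|W_{B^c},\cQ),\qquad
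\bar h(B)\triangleq H(A_{[N]}|W_{B^c},\cQ).
\end{align}
The function $h$ is nondecreasing and $h(0)=0$. Unlike $h$, the quantity $\bar h(B)$ may depend on $D$. For $P\leq k\leq K$, define the \emph{slack}
\begin{align}\label{eq:sigma}
\sigma(k)\triangleq S\,h(k)-PL-h(k-P).
\end{align}

\begin{proposition}\label{prop:basic}
We have $\sum_nH(A_n|Q_n)\geq S\,h(K)$, and $h(|B|)\leq\bar h(B)\leq S\,h(|B|)$ for all $B$ and $D$. Moreover, if $D\subseteq B$, then
\begin{align}\label{eq:slack}
0\leq S\,h(|B|)-\bar h(B)\leq\sigma(|B|).
\end{align}
\end{proposition}

It is convenient to replace $h$ by the \emph{profile} $w(0),\dots,w(K)$, defined by
\begin{align}\label{eq:w}
h(k)=\frac{PL}{S-1}\big(1-S^{-k/P}w(k)\big).
\end{align}

\begin{lemma}\label{lem:w}
The rate of the scheme is at most $R(w(K))$. Moreover, for $i\geq0$ and all arguments in $\{0,\dots,K\}$,
\begin{align}\label{eq:wprop}
w(0)=1,\qquad w(k+P)\leq w(k),\qquad w(k+i)\leq S^{i/P}w(k).
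\end{align}
\end{lemma}

\begin{IEEEproof}
By Proposition~\ref{prop:basic}, the rate is at most $PL/(S\,h(K))=R(w(K))$. The first and third relations restate that $h(0)=0$ and that $h$ is nondecreasing. The second holds because
\[
0\leq\sigma(k+P)=\frac{PL}{S-1}\,S^{-k/P}\big(w(k)-w(k+P)\big).
\]
\end{IEEEproof}

\section{Capacity Bounds and Schemes for Colluding or Coded Servers}\label{sec:general}

\begin{theorem}\label{thm:general}
In Models R and C, for all $1\leq P\leq K$,
\begin{align}
R(1)\leq\Clin\leq\Capa\leq R(\Lambda).
\end{align}
In particular, if $P\mid K$, then
\begin{align}
\Capa=\Clin=\frac{1-1/S}{1-S^{-K/P}}.
\end{align}
\end{theorem}

We prove the upper bound first and then construct the schemes.

\begin{IEEEproof}[Proof of the Upper Bound in Theorem~\ref{thm:general}]
Take $B\subseteq D$ with $|B|=s$. Reliability gives $\bar h(B)\geq sL$, so $h(s)\geq sL/S$ by Proposition~\ref{prop:basic}. By~\eqref{eq:w}, this says that $w(s)\leq\Lambda$. Since $K\equiv s\pmod P$, Lemma~\ref{lem:w} gives $w(K)\leq w(s)\leq\Lambda$, and so the rate is at most $R(\Lambda)$.
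\end{IEEEproof}

\subsection{A Scheme Built from Subset Sums}

In this subsection, Model R has the pattern in which any $T$ servers may collude. In Model C we put $T=K_c$. In both cases $S=N/T$.

Every server receives a query of the same shape. For each nonempty $J\subseteq[K]$ there are $x_{|J|}$ \emph{slots of type $J$}, listed in an order that does not depend on $D$. A slot of type $J$ contains one row vector for each file in $J$. The server multiplies each vector with its stored data for that file and returns the sum of the products.

\begin{example}\label{ex:scheme}
Consider Model R with $N=4$, $T=2$, $K=4$, $P=2$, and let $D=\{1,2\}$. Take $(x_1,x_2,x_3,x_4)=(2,1,0,1)$ and $L=20$. Table~\ref{tab:example} groups the $15$ slots of a server by the undesired files that they involve.

\begin{table}[h]
\centering
\caption{The slots of one server in Example~\ref{ex:scheme}}
\label{tab:example}
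\begin{tabular}{@{}cccc@{}}
\toprule
Undesired part & Types disjoint from $D$ & Types meeting $D$ & Code across servers\\
\midrule
$\emptyset$ & -- & $\{1\},\{1\},\{2\},\{2\},\{1,2\}$ & --\\
$\{3\}$ & $\{3\},\{3\}$ & $\{1,3\},\{2,3\}$ & $[16,8]$\\
$\{4\}$ & $\{4\},\{4\}$ & $\{1,4\},\{2,4\}$ & $[16,8]$\\
$\{3,4\}$ & $\{3,4\}$ & $\{1,2,3,4\}$ & $[8,4]$\\
\bottomrule
\end{tabular}
\end{table}

In each of the last three rows, the undesired contributions at the four servers form an MDS codeword. The slots disjoint from $D$ reveal half of its symbols, and hence all of them. After cancellation, $40$ equations remain in the $40$ symbols of $W_1$ and $W_2$. Two colluding servers see $12$ linearly independent vectors for each file, whether or not the file is desired. The rate is $40/60=2/3=R(1)$.
\end{example}

In general, let $x_1,\dots,x_K$ be nonnegative integers, not all zero, that satisfy
\begin{align}\label{eq:rec}
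S\,x_i=\sum_{j=0}^P\binom Pj x_{i+j},\qquad 1\leq i\leq K-P.
\end{align}
Define
\begin{align}
d=\sum_{i=1}^K\binom Ki x_i,\quad
r=\sum_{i=1}^K\binom{K-1}{i-1}x_i,\quad
p_j=\sum_{i=0}^{K-P}\binom{K-P}{i}x_{i+j},\quad
p=\sum_{j=1}^P\binom Pj p_j .
\end{align}
A server has $d$ slots in total. Of these, $r$ involve any given file, $p$ meet $D$, and $p_j$ meet $D$ in a given $j$-subset. We set $L=Np/P$, and call $(x_i)$ \emph{admissible} if
\begin{align}\label{eq:adm}
j\mid p_j\ \text{ for all }j\in[P],\qquad T\mid L,\qquad Tr\leq L.
\end{align}

We work over a large extension $\F$ of $\F_q$, and now count $L$ in symbols of $\F$. This amounts to grouping symbols of $\F_q$, so the resulting schemes are linear over $\F_q$. The storage code of Model C remains MDS over $\F$. The vectors in the slots lie in $\F^L$ in Model R, and in $\F^\ell$ with $\ell=L/T$ in Model C.

\begin{lemma}\label{lem:desired}
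Let $(x_i)$ be admissible and let $\F$ be sufficiently large. The vectors of the desired files can be chosen, in all slots of all servers, so that the following hold.
\begin{itemize}
\item[(i)] For each $k\in D$, the vectors of file $k$ at any $T$ servers (Model R), or at any one server (Model C), are linearly independent.
\item[(ii)] The contributions of the desired files to the $Np$ slots that meet $D$ determine $W_D$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Treat the entries of the vectors as indeterminates. Each instance of (i) follows from the nonvanishing of a maximal minor. This minor is a nonzero polynomial, because $Tr\leq L$ in Model R and $r\leq\ell$ in Model C.

Since $Np=PL$, condition (ii) is the nonvanishing of a determinant. We show that this determinant is a nonzero polynomial as well. At each server and for each $j$-subset of $D$, divide the corresponding $p_j$ slots equally among its $j$ files. Each desired file then owns
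\[
\sum_{j=1}^P\binom{P-1}{j-1}\frac{p_j}{j}=\frac pP
\]
slots per server, and $L$ slots in total. In every slot, set the vectors of all desired files except the owner to zero.

In Model R, give the $L$ slots owned by file $k$ the $L$ unit vectors. In Model C, list these slots server by server and give them the $\ell$ unit vectors cyclically. As $p/P=L/N\leq\ell$, each unit vector reaches $T=K_c$ distinct servers, and this determines one row of $W_k$. So (ii) holds for this choice in both models.

Finally, a product of finitely many nonzero polynomials takes a nonzero value over every sufficiently large field.
\end{IEEEproof}

For a nonempty $J\subseteq D^c$, a \emph{$J$-slot} is a slot whose type $J'$ satisfies $J'\setminus D=J$. It is \emph{pure} if $J'=J$. By~\eqref{eq:rec}, each server has $y_J\triangleq Sx_{|J|}$ such slots, of which $x_{|J|}$ are pure. Hence the total number of pure $J$-slots is
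\begin{align}\label{eq:pure}
Nx_{|J|}=Ty_J .
\end{align}
Also, for each $k\in D^c$, the sum of $y_J$ over all $J\subseteq D^c$ containing $k$ equals $r$.

\begin{construction}[Replicated storage]\label{con:R}
Let $(x_i)$ be admissible.
\begin{itemize}
\item[(a)] Choose the vectors of the desired files as in Lemma~\ref{lem:desired}.
\item[(b)] For each nonempty $J\subseteq D^c$, reserve an ordered list of $Ty_J$ coordinates in every file $k\in J$. Different sets $J$ use disjoint coordinates, which is possible since $Tr\leq L$. Assign the columns of a generator matrix of an $[Ny_J,Ty_J]$ MDS code bijectively to the $Ny_J$ $J$-slots. In such a slot, the vector of each $k\in J$ is the assigned column, written on the reserved coordinates of file $k$.
\item[(c)] Privately draw independent uniform matrices $G_1,\dots,G_K\in\mathrm{GL}_L(\F)$. Replace every vector $u$ of file $k$ by $uG_k$, and send the slots to the servers.
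\end{itemize}
\end{construction}

\begin{construction}[Coded storage]\label{con:C}
Proceed as in Construction~\ref{con:R}, with $G_k\in\mathrm{GL}_\ell(\F)$ and with step (b) replaced by the following.
\begin{itemize}
\item[(b$'$)] For each nonempty $J\subseteq D^c$, reserve an ordered list of $y_J$ coordinates in every file $k\in J$. Different sets $J$ use disjoint coordinates, which is possible since $r\leq\ell$. List the pure $J$-slots server by server and label them $1,\dots,y_J$ cyclically. At each server, give the unused labels to the other $J$-slots, so that each label occurs once per server. In a $J$-slot with label $t$, the vector of each $k\in J$ is the unit vector of its $t$-th reserved coordinate.
\end{itemize}
\end{construction}

\begin{proposition}\label{prop:scheme}
For admissible $(x_i)$, Constructions~\ref{con:R} and~\ref{con:C} are linear schemes that download $Nd$ symbols and achieve the rate $p/d$.
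\end{proposition}

\begin{IEEEproof}
\textbf{Reliability:} Write $\widetilde W_k=G_kW_k$, and fix a nonempty $J\subseteq D^c$.

In Construction~\ref{con:R}, the undesired contributions to the $J$-slots form an MDS codeword. Its message is the sum over $k\in J$ of the reserved parts of $\widetilde W_k$. By~\eqref{eq:pure}, the pure $J$-slots reveal $Ty_J$ symbols of this codeword, and so they determine it.

In Construction~\ref{con:C}, let $v_t$ be the sum over $k\in J$ of the $t$-th reserved rows of $\widetilde W_k$. The undesired contribution to the $J$-slot with label $t$ at server $n$ is $v_tg_n$. By~\eqref{eq:pure} and $x_{|J|}\leq y_J$, the label $t$ is pure at $K_c$ distinct servers. These answers determine $v_t$.

In both cases the user removes all undesired contributions. It then recovers $\widetilde W_D$ by Lemma~\ref{lem:desired}(ii), and hence $W_D$.

\textbf{Privacy:} Fix $T$ servers in Model R, or one server in Model C. Before step (c), the vectors of any one file at these servers are linearly independent. This is Lemma~\ref{lem:desired}(i) for a desired file, and it follows from (b) or (b$'$) for an undesired file. After multiplication by $G_k$, they form a uniformly random linearly independent list, of length $Tr$ in Model R and $r$ in Model C. The lists of different files are independent. This distribution does not depend on $D$.

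\textbf{Rate:} The user obtains $PL=Np$ desired symbols from $Nd$ downloaded symbols.
\end{IEEEproof}

\subsection{Choice of Parameters and General Collusion Patterns}

\begin{IEEEproof}[Proof of the Lower Bound in Theorem~\ref{thm:general}]
First let $S=N/T$, as in the previous subsection. The positive real sequence $x_i=(S^{1/P}-1)^i$ satisfies~\eqref{eq:rec}, and the binomial theorem gives
\begin{align}
d=S^{K/P}-1,\qquad p=S^{K/P}(1-1/S),\qquad r=S^{K/P}(1-S^{-1/P}).
\end{align}
Thus $p/d=R(1)$. The inequality $Tr\leq L$ is equivalent to $Pr\leq Sp$, and it holds strictly, because
\[
P(1-S^{-1/P})\leq\ln S<S-1.
\]
The system~\eqref{eq:rec} has rational coefficients, so its rational solutions are dense in its real solutions. Hence there are positive rational solutions with $Pr<Sp$ and with $p/d$ arbitrarily close to $R(1)$. Suitable integer multiples of them are admissible. By Proposition~\ref{prop:scheme}, $\Clin\geq R(1)$.

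Now consider Model R with an arbitrary pattern. Take a rational optimal solution $z_n=N_n/T'$ of~\eqref{eq:LP}, with integers $N_n$ and $T'$. Let server $n$ simulate $N_n$ virtual servers. There are $ST'$ virtual servers in total, and each $U\in\cU$ controls at most $T'$ of them. Applying the previous case to the virtual servers completes the proof.
\end{IEEEproof}

\begin{remark}\label{rem:strict}
If $P\nmid K$, then $\Clin>R(1)$. To see this, let $\omega=e^{2\pi\sqrt{-1}/P}$ and take
\[
x_i=(S^{1/P}-1)^i+\theta\,\mathrm{Re}\big[(S^{1/P}\omega-1)^i\big]
\]
with a small $\theta>0$. This is again a positive solution of~\eqref{eq:rec} with $Pr<Sp$. It gives $p/d=R(w)$ with $w=(1+\theta)/(1+\theta\cos(2\pi K/P))>1$. So the error term in the next section cannot be omitted.
\end{remark}

\section{The Second-Order Term of the Linear Capacity}\label{sec:linear}

\begin{theorem}\label{thm:linear}
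For every $S>1$ there is a constant $A_S$ such that, in Models R and C and for all $1\leq P\leq K$,
\begin{align}
\Clin=\frac{1-1/S}{1-(1+\varepsilon)S^{-K/P}}\qquad\text{with}\qquad 0\leq\varepsilon\leq A_S\Big(\frac PK\Big)^{c},
\end{align}
where $c=\min\{\frac16,\frac14\log_2\frac{S}{S-1}\}$. In particular, for fixed $S$ and however $P$ varies,
\begin{align}
\lim_{K/P\to\infty}S^{K/P}\Big(\Clin-\big(1-\tfrac1S\big)\Big)=1-\frac1S .
\end{align}
\end{theorem}

The bound $\varepsilon\geq0$ is part of Theorem~\ref{thm:general}. The recursion $w(k+P)\leq w(k)$ only compares arguments that are congruent modulo $P$. For the converse we therefore need inequalities that link different residue classes.

\subsection{A Family of Inequalities for Linear Schemes}

\begin{proposition}\label{prop:key}
Let $w$ be the profile of a linear scheme. Let $b\geq1$, $1\leq\eta\leq P$ and $k\geq P$ be integers with $k+b\eta\leq K$, and put $\alpha=S^{-\eta/P}$. Then
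\begin{align}\label{eq:key}
\sum_{i\ \mathrm{odd}}\binom bi\alpha^i\,w(k+i\eta)\ \leq\ \sum_{i\ \mathrm{even}}\binom bi\alpha^i\,w(k+i\eta-P),
\end{align}
where $i$ ranges over $\{0,\dots,b\}$.
\end{proposition}

\begin{example}\label{ex:converse}
Let $P$ be even and $K=5P/2$. Taking $b=3$, $\eta=P/2$ and $k=P$ in~\eqref{eq:key} gives
\[
3\alpha\,w(3P/2)+\alpha^3w(K)\leq w(0)+3\alpha^2w(P),\qquad\alpha=S^{-1/2}.
\]
Since $w(K)\leq w(3P/2)$ and $w(P)\leq w(0)=1$, we obtain $w(K)\leq(1+3\alpha^2)/(3\alpha+\alpha^3)$. For $S=2$, the linear capacity thus lies between $0.6073$ and $0.6087$, whereas $R(\Lambda)\approx0.6154$.
\end{example}

We now set up the proof of Proposition~\ref{prop:key}. Fix the queries. Let $V_n$ be the space of linear forms in $(W_1,\dots,W_K)$ that is spanned by the answer of server $n$. Put $V_U=\sum_{n\in U}V_n$ and $V=V_{[N]}$. For a space $Z$ of forms and $B\subseteq[K]$, let $Z^B$ be the space obtained by setting the files outside $B$ to zero. For a tuple of forms, this is done in each component. Taking the expectation over the queries, we have
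\begin{align}\label{eq:dim}
\E\dim V_U^B=H(A_U|W_{B^c},\cQ).
\end{align}
Reliability means that $V$ contains every form in $W_D$. Privacy means that for $U\in\cU$ the distribution of $V_U$ does not depend on $D$.

Extending scalars does not change any dimension. We may therefore assume that the field $\F$ has at least $a$ elements, and choose $c_1,\dots,c_a\in\F^M$ such that any $M$ of them are linearly independent. With $U_1,\dots,U_a$ as in Lemma~\ref{lem:cover}, define
\begin{align}
X=\bigoplus_{j=1}^aV_{U_j},\qquad Y=V\otimes\F^M,\qquad
\varphi:X\to Y,\quad (v_j)_j\mapsto\sum_{j=1}^av_j\otimes c_j ,
\end{align}
where the direct sum is external. The map $\varphi$ commutes with setting files to zero, so it induces maps $\varphi^B:X^B\to Y^B$.

\begin{lemma}\label{lem:phi}
Each $\varphi^B$ is surjective, and $\E\dim X^B=MS\,h(|B|)$. If $D\subseteq B$, then $\E\dim\ker\varphi^B\leq M\sigma(|B|)$.
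\end{lemma}

\begin{IEEEproof}
Server $n$ lies in $M$ of the sets $U_j$, and the corresponding vectors $c_j$ span $\F^M$. Hence the image of $\varphi$ contains $V_n\otimes\F^M$ for every $n$, which proves surjectivity. By~\eqref{eq:h} and~\eqref{eq:dim}, we have $\E\dim X^B=MS\,h(|B|)$ and $\E\dim Y^B=M\bar h(B)$. The last claim now follows from~\eqref{eq:slack}.
\end{IEEEproof}

Let $B_0,B_1,\dots,B_b$ be disjoint sets of files, and write $B(I)=B_0\cup\bigcup_{t\in I}B_t$ for $I\subseteq[b]$. For $Z\in\{V_U,X,Y\}$, define a complex $\cK(Z;B_0;B_1,\dots,B_b)$ whose term in degree $i$ is
\begin{align}
\cK_i=\bigoplus_{I\subseteq[b],\ |I|=i}Z^{B(I)}.
\end{align}
The boundary map $\partial:\cK_i\to\cK_{i-1}$ acts as follows. For each $t\in I$, it sends an element of $Z^{B(I)}$ to $Z^{B(I\setminus\{t\})}$ by setting the files in $B_t$ to zero and multiplying by $(-1)^{|\{t'\in I:\,t'<t\}|}$. It then adds the results.

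Two blocks can be deleted in two orders, and the two resulting terms have opposite signs. Hence $\partial\partial=0$, which is the pairwise cancellation mentioned in the introduction. This is the usual Koszul-type complex of a cube of linear maps. We write $\Hh_i$ for homology, and use only the long exact sequence of a short exact sequence of complexes~\cite[Theorem 1.3.1]{Weibel}.

The next lemma is the core of the converse.

\begin{lemma}\label{lem:homology}
Let $|B_0|=k\geq P$ and $|B_1|=\dots=|B_b|=\eta$, where $1\leq\eta\leq P$. Then, for $2\leq i\leq b$,
\begin{align}\label{eq:hom}
\E\dim\Hh_i\big(\cK(X;B_0;B_1,\dots,B_b)\big)\leq M\binom bi\sigma(k+i\eta).
\end{align}
\end{lemma}

\begin{IEEEproof}
We use induction on $b$. The homology vanishes in degrees above $b$, so there is nothing to prove for $b\leq1$. Let $b\geq2$, and write
\begin{align*}
\cK(Z)&=\cK(Z;B_0;B_1,\dots,B_b),\\
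\cK'(Z)&=\cK(Z;B_0;B_1,\dots,B_{b-1}),\\
\cK''(Z)&=\cK(Z;B_0\cup B_b;B_1,\dots,B_{b-1}).
\end{align*}
Let $\pi^Z:\cK''(Z)\to\cK'(Z)$ be the surjective chain map that sets the files in $B_b$ to zero.

\emph{Step 1: Removing the last block.} The summands of $\cK(X)$ with $b\notin I$ form the subcomplex $\cK'(X)$. The quotient is $\cK''(X)$ shifted by one degree, and the connecting homomorphism is $\pm\pi^X_*$. So the sequence
\[
\Hh_i(\cK'(X))\longrightarrow\Hh_i(\cK(X))\longrightarrow\Hh_{i-1}(\cK''(X))\xrightarrow{\ \pm\pi^X_*\ }\Hh_{i-1}(\cK'(X))
\]
is exact. Let $\kappa$ be the dimension of the kernel of its last map. Then
\begin{align}\label{eq:step1}
\dim\Hh_i(\cK(X))\leq\dim\Hh_i(\cK'(X))+\kappa .
\end{align}

\emph{Step 2: Privacy.} The complexes and the map $\pi^X$ split along the summands $V_{U_j}$ of $X$. Hence each of the three terms in~\eqref{eq:step1} is a sum over $j$ of a function of $V_{U_j}$ alone. By privacy, their expectations do not depend on $D$. To bound $\E\kappa$, we may therefore choose $D$ so that
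\[
B_b\subseteq D\subseteq B_0\cup B_b .
\]
This is possible because $\eta\leq P\leq k$.

\emph{Step 3: Reliability.} With this choice, $V$ contains the space $\Phi$ of all forms in $W_{B_b}$. So for every $I\subseteq[b-1]$, the kernel of $Y^{B(I)\cup B_b}\to Y^{B(I)}$ is the same space $\Phi\otimes\F^M$. Setting files outside $B_b$ to zero acts on this space as the identity. Consequently, $\ker\pi^Y$ is the tensor product of $\Phi\otimes\F^M$ with the augmented chain complex of the simplex on $[b-1]$. This complex is exact, since $b-1\geq1$. Hence $\pi^Y_*$ is an isomorphism.

Since $\pi^Y_*\varphi_*=\varphi_*\pi^X_*$, every class in $\Hh_{i-1}(\cK''(X))$ that is annihilated by $\pi_*^X$ is also annihilated by
\[
\varphi_*:\Hh_{i-1}(\cK''(X))\to\Hh_{i-1}(\cK''(Y)).
\]

\emph{Step 4: The slack.} By Lemma~\ref{lem:phi}, the chain map $\varphi:\cK''(X)\to\cK''(Y)$ is surjective. The kernel of $\varphi_*$ is thus a quotient of $\Hh_{i-1}(\ker\varphi)$. Its dimension is at most that of the term of $\ker\varphi$ in degree $i-1$, and so
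\[
\kappa\leq\sum_{I\subseteq[b-1],\ |I|=i-1}\dim\ker\varphi^{B(I)\cup B_b}.
\]
Each set $B(I)\cup B_b$ in this sum contains $D$ and has size $k+i\eta$. Lemma~\ref{lem:phi} now gives
\[
\E\kappa\leq M\binom{b-1}{i-1}\sigma(k+i\eta).
\]
By the induction hypothesis, $\E\dim\Hh_i(\cK'(X))\leq M\binom{b-1}{i}\sigma(k+i\eta)$, where both sides vanish if $i=b$. Substituting these two bounds into~\eqref{eq:step1} proves~\eqref{eq:hom}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:key}]
Choose blocks with $|B_0|=k$ and $|B_t|=\eta$ for $t\in[b]$, and let $\cK=\cK(X;B_0;B_1,\dots,B_b)$. The map $\cK_1\to\cK_0$ is surjective, so $\Hh_0(\cK)=0$. Computing the Euler characteristic in two ways gives
\[
\sum_i(-1)^i\dim\cK_i=\sum_i(-1)^i\dim\Hh_i(\cK)\leq\sum_{i\ \mathrm{even},\ i\geq2}\dim\Hh_i(\cK).
\]
Take expectations, apply Lemmas~\ref{lem:phi} and~\ref{lem:homology}, and add the nonnegative term $M\sigma(k)$ on the right. After division by $MS$, this yields
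\[
\sum_i(-1)^i\binom bi h(k+i\eta)\leq\frac1S\sum_{i\ \mathrm{even}}\binom bi\sigma(k+i\eta).
\]
By~\eqref{eq:sigma}, the terms $h(k+i\eta)$ with even $i$ cancel, and we are left with
\begin{align}\label{eq:hform}
\sum_{i\ \mathrm{even}}\binom bi\frac{PL+h(k+i\eta-P)}{S}\leq\sum_{i\ \mathrm{odd}}\binom bi h(k+i\eta).
\end{align}
By~\eqref{eq:w}, for every $k'\geq P$,
\[
\frac{PL+h(k'-P)}{S}=\frac{PL}{S-1}\big(1-S^{-k'/P}w(k'-P)\big).
\]
Substitute this and~\eqref{eq:w} into~\eqref{eq:hform}. The constant terms cancel, since the even and the odd binomial coefficients have the same sum. Multiplying by $S^{k/P}(S-1)/(PL)$ gives~\eqref{eq:key}.
\end{IEEEproof}

\subsection{From the Inequalities to the Capacity}

We find a range of arguments on which $w$ is nearly periodic. There, Proposition~\ref{prop:key} forces all nonconstant Fourier coefficients to be small.

\begin{proposition}\label{prop:fourier}
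Let $m=\lfloor K/P\rfloor$, and let $b\geq1$ be an integer such that $\nu\triangleq\lfloor(m-1)/(b+1)\rfloor\geq1$. Suppose that
\begin{align}
\delta\triangleq S\Big(1-\frac1S\Big)^b+\frac{2^bS}{\nu}\leq\frac14 .
\end{align}
Then the profile of every linear scheme satisfies $w(K)\leq S^{2\sqrt\delta}\big(S^{2\sqrt\delta}+2\sqrt\delta\big)$.
\end{proposition}

\begin{IEEEproof}
We may assume that $w(K)>0$. By~\eqref{eq:wprop}, we then have $0<w(k)\leq S$ for all $k$. For $0\leq t\leq m-1$, define a function $f_t$ on $\mathbb Z_P$ by $f_t(z)=w(tP+z)$ for $0\leq z<P$. By~\eqref{eq:wprop},
\[
S\geq f_0\geq f_1\geq\dots\geq f_{m-1}\geq0
\]
pointwise. For a function $f$ on $\mathbb Z_P$, write $\hat f(j)=\frac1P\sum_zf(z)\omega^{-jz}$, where $\omega=e^{2\pi\sqrt{-1}/P}$. Thus $\hat f(0)$ is the mean of $f$.

\emph{Step 1: A range with little slack.} For $t=0,b+1,\dots,(\nu-1)(b+1)$, the nonnegative functions $f_t-f_{t+b+1}$ have a sum that is at most $S$. So one of them has mean at most $S/\nu$. Fix such a $t$, and put $f=f_t$ and $f'=f_{t+b+1}$.

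\emph{Step 2: Small Fourier coefficients.} Let $j\neq0$ in $\mathbb Z_P$. The numbers $\omega^{j\eta}$ with $\eta\in[P]$ sum to zero, so we can choose $\eta\in[P]$ with $\mathrm{Re}\,\omega^{j\eta}\leq0$. Then $\alpha=S^{-\eta/P}$ satisfies
\begin{align}\label{eq:alpha}
|1-\alpha\omega^{j\eta}|\geq1,\qquad 0\leq1-\alpha\leq1-1/S .
\end{align}

Apply~\eqref{eq:key} with $k=(t+1)P+z$, for each $0\leq z<P$. All arguments of $w$ in this inequality lie between $tP$ and $(t+b+2)P-1\leq mP-1$. In this range, $w$ is bounded above by $f$ and below by $f'$, evaluated at the same residue. Therefore
\[
\sum_{i\ \mathrm{odd}}\binom bi\alpha^if'(z+i\eta)\leq\sum_{i\ \mathrm{even}}\binom bi\alpha^if(z+i\eta)\qquad\text{for all }z\in\mathbb Z_P .
\]
Equivalently, $F+e\geq0$, where
\[
F(z)=\sum_{i=0}^b\binom bi(-\alpha)^if(z+i\eta),\qquad
e(z)=\sum_{i\ \mathrm{odd}}\binom bi\alpha^i(f-f')(z+i\eta)\geq0 .
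\]
We have $\hat F(j')=(1-\alpha\omega^{j'\eta})^b\hat f(j')$ for all $j'$, and $\hat e(0)\leq2^{b-1}S/\nu$. The Fourier coefficients of a nonnegative function are bounded in modulus by its mean. Applying this to $F+e$ and to $e$, and using~\eqref{eq:alpha}, we get
\begin{align}\label{eq:coef}
|\hat f(j)|\leq|\hat F(j)|\leq\hat F(0)+2\hat e(0)\leq S\Big(1-\frac1S\Big)^b+\frac{2^bS}{\nu}=\delta .
\end{align}

\emph{Step 3: Smoothing.} Let $\beta=\lceil P\sqrt\delta\,\rceil\leq P$. Let $\xi$ be the sum of two independent random variables, each uniform on $\{0,\dots,\beta-1\}$. Then $0\leq\xi<2P\sqrt\delta\leq P$. By Parseval's identity, $\sum_{j\in\mathbb Z_P}|\E\,\omega^{j\xi}|=P/\beta$. Together with~\eqref{eq:coef} and Fourier inversion, this gives
\begin{align}\label{eq:smooth}
\big|\E f(z\pm\xi)-\hat f(0)\big|\leq\frac{\delta P}{\beta}\leq\sqrt\delta\qquad\text{for all }z\in\mathbb Z_P .
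\end{align}

By~\eqref{eq:wprop}, we have $f(\xi)\leq w(\xi)\leq S^{\xi/P}\leq S^{2\sqrt\delta}$. Hence~\eqref{eq:smooth} implies $\hat f(0)\leq S^{2\sqrt\delta}+\sqrt\delta$. Also, $K-\xi\geq(m-1)P\geq tP$, so~\eqref{eq:wprop} gives
\[
w(K)\leq S^{\xi/P}w(K-\xi)\leq S^{2\sqrt\delta}f(K-\xi).
\]
Taking the expectation over $\xi$ and using~\eqref{eq:smooth} once more, we obtain
\[
w(K)\leq S^{2\sqrt\delta}\big(\hat f(0)+\sqrt\delta\big)\leq S^{2\sqrt\delta}\big(S^{2\sqrt\delta}+2\sqrt\delta\big).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:linear}]
By Theorem~\ref{thm:general}, we can write $\Clin=R(1+\varepsilon)$ with $0\leq\varepsilon\leq\Lambda-1\leq S-1$. It therefore suffices to consider values of $m=\lfloor K/P\rfloor$ above a threshold that depends only on $S$. All implied constants below also depend only on $S$.

Take $b=\lfloor\frac12\log_2m\rfloor$. Then $(1-1/S)^b=O\big(m^{-\frac12\log_2(S/(S-1))}\big)$ and $2^b/\nu=O(m^{-1/2}\log m)=O(m^{-1/3})$. Hence $\delta=O(m^{-2c})$, which is at most $1/4$ for large $m$. By Proposition~\ref{prop:fourier}, every linear scheme has $w(K)\leq1+O(m^{-c})$. Since $m\geq K/(2P)$, Lemma~\ref{lem:w} gives $\varepsilon=O((P/K)^c)$. The limit follows by expanding~\eqref{eq:R}.
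\end{IEEEproof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

We determined the capacity of multi-message PIR when $P$ divides $K$, both for replicated storage under any collusion pattern and for MDS-coded storage without collusion. For all other parameters, we determined the linear capacity up to a vanishing relative error in its second-order term. Several questions remain.

\begin{enumerate}
\item Does Theorem~\ref{thm:linear} hold for nonlinear schemes? Linearity enters our proof only through Proposition~\ref{prop:key}, so it would suffice to prove~\eqref{eq:key} for all schemes.
\item How fast does $\varepsilon$ decay for general $P$? It is positive when $P\nmid K$, by Remark~\ref{rem:strict}, but we have not tried to optimize the exponent $c$.
\item Our two models do not cover coding and collusion together. There, the single-message capacity already departs from the formula of~\cite{SJ17} with $S=N/(K_c+T-1)$, as shown in~\cite{SJmds}. It would be interesting to know whether an analogue of Lemma~\ref{lem:homology} holds in that setting.
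\item Can the same complex be used for multi-message retrieval over the graph-based systems of~\cite{SGT,KMMTU}, where different servers store different files?
\end{enumerate}

\appendices

\section{Proofs of Lemmas~\ref{lem:cover} and~\ref{lem:sym} and Proposition~\ref{prop:basic}}\label{app:reduction}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cover}]
Only Model R needs an argument. The dual of~\eqref{eq:LP} has a rational optimal solution. Clearing denominators gives an integer $M$ and a list of $MS$ sets from $\cU$ that covers every server at least $M$ times. Since $\cU$ is closed under taking subsets, we can delete the surplus occurrences of each server.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sym}]
Given $Q_U$, the pair $(A_U,W_{[K]})$ is independent of the other queries. Hence $H(A_U|W_{B^c},\cQ)=H(A_U|W_{B^c},Q_U)$. By privacy, this does not depend on $D$ when $U\in\cU$.

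Now let the user draw a uniform permutation $\tau$ of $[K]$, include it in every query, and run the original scheme with file $k$ in the role of file $\tau(k)$. Given $\tau$, the distribution of $Q_U$ is the same for all $D$, so privacy is preserved. Reliability, linearity and the rate are preserved as well. The new value of $H(A_U|W_{B^c},\cQ)$ is the average of the old values over all sets of size $|B|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:basic}]
Every server lies in exactly $M$ of the sets $U_j$. Subadditivity of entropy therefore gives
\[
MS\,h(K)=\sum_{j=1}^aH(A_{U_j}|\cQ)\leq M\sum_nH(A_n|Q_n).
\]
Shearer's inequality~\cite{CGFS} states that $M\,H(A_{[N]})\leq\sum_jH(A_{U_j})$ for any such cover. Its conditional version gives $\bar h(B)\leq S\,h(|B|)$.

In Model R, $h(|B|)$ is the average of the $a=MS$ entropies $H(A_{U_j}|W_{B^c},\cQ)$, and each of them is at most $\bar h(B)$. In Model C, the data stored on any $K_c$ servers are independent given $(W_{B^c},\cQ)$, and hence so are their answers. Thus $\bar h(B)\geq\sum_{n\in I}H(A_n|W_{B^c},\cQ)$ for every set $I$ of $K_c$ servers. Averaging over $I$ gives $\bar h(B)\geq h(|B|)$.

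Finally, let $D\subseteq B$. The tuple $W_D$ is a function of $(A_{[N]},\cQ)$ and is independent of $(W_{B^c},\cQ)$. Hence
\[
\bar h(B)=H(W_D,A_{[N]}|W_{B^c},\cQ)=PL+\bar h(B\setminus D)\geq PL+h(|B|-P),
\]
which proves~\eqref{eq:slack}.
\end{IEEEproof}

\end{document}
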